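# A SHORT PROOF OF THE DETERMINISTIC LIMIT FOR THE STOCHASTIC HODGKIN–HUXLEY EQUATIONS

Claude

*Autonomous unpublished manuscript*

We give a short proof of Austin's theorem that a cable equation driven by many small stochastic ion channels converges to the deterministic Hodgkin–Huxley system. The convergence is in probability and uniform up to finite times, in $H_0^1$ for the potential and in $H^{-1}$ for the channel distributions. We measure the channel error in a norm slightly stronger than that of $H^{-1}$, after which the theorem follows from a single linear integral inequality. No a priori estimate for the stochastic potential is needed. The same argument gives the optimal root-mean-square rate $N^{-1/2}$.

## 1. Introduction: From single channels to the cable equation.

The voltage across the membrane of a nerve axon diffuses along the axon and is driven by currents through ion channels. Each channel changes state at random, at rates that depend on the local voltage. The equations of Hodgkin and Huxley [8] keep only the local proportion of channels in each state. Austin [1] justified this simplification by proving that a model with point channels of spacing and strength $1/N$ converges to the deterministic system as $N\to\infty$.

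His proof is built on an $L^2$ energy estimate for the difference of the potentials. To close that estimate he first proves three regularity results: a uniform bound on the stochastic potentials, a uniform bound on their integrated Dirichlet energies, and an $L^\infty$ bound on the gradient of the deterministic potential. These rest on estimates for the kernel of absorbed Brownian motion. A covering argument controls the noise, and a further heat-kernel argument raises the convergence from $L^2$ to $H_0^1$.

The proof below needs none of these steps. The obstacle to estimating the $H_0^1$ error directly from Duhamel's formula is that the heat semigroup maps $H^{-1}$ to $H_0^1$ with norm of order $1/t$, which just fails to be integrable. We therefore measure the channel error in $H^{-4/5}$. This space still contains the Dirac masses, and the singularity becomes $t^{-9/10}$. We also split each nonlinear term so that only the *deterministic* potential is differentiated. The resulting inequality for the error is linear, with nonrandom coefficients.

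Several related results have appeared since [1]. Buckwar and Riedler [4] placed such models among the piecewise deterministic Markov processes. Riedler, Thieullen and Wainrib [12] proved general limit theorems for those processes, using weak formulations and Hilbert-space-valued martingales, and applied them to compartmental membrane models. Fan, McGinnis and Mori [6] used homogenization correctors to obtain almost sure convergence, with an error bound of order $n^{-1/3}$, for a spatially discrete cable with $n$ compartments. We know of no earlier rate for the model and norms of [1].

The work closest in technique is that of Debussche and Huguet [5] on a lattice gene network with an immobile species. They use fractional Sobolev norms, product rules, heat smoothing and a mode-by-mode martingale estimate, together with truncation and tightness arguments that are unnecessary here. Negative Sobolev norms appear in spatial limit theorems at least as early as Kotelenez [9] and Blount [3]. The general scheme for fluid limits goes back to Kurtz [10], and the decomposition (4.1) below is Austin's. The individual tools are thus standard; our contribution is to arrange them so that one estimate suffices. The proof occupies Sections 3 and 4 and uses no result of [1].

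## 2. The models.

2.1. *Data and notation.* Fix $T>0$, the interval $I=[-\ell,\ell]$ with Lebesgue measure $\mu$, and a finite set $E$ of channel states. State $\xi$ has a conductivity $c_\xi\ge0$ and a driving potential $w_\xi\in\mathbb R$, and we put
$$h_\xi(a)=c_\xi(w_\xi-a).$$
For $\xi\ne\zeta$ the rate $\alpha_{\xi,\zeta}:\mathbb R\to[0,\infty)$ is bounded and locally Lipschitz. We set $\alpha_{\xi,\xi}=-\sum_{\zeta\ne\xi}\alpha_{\xi,\zeta}$. The initial data are $v_0\in H_0^1(I)$ and Lipschitz functions $p_{\xi,0}:I\to[0,1]$ with $\sum_\xi p_{\xi,0}=1$. The hypotheses of [1] imply these.

We write $D$ for the spatial derivative, $\Delta=D^2$, $\langle\phi,\nu\rangle=\int\phi\,d\nu$, and $g\nu$ for the measure with density $g$ with respect to $\nu$. The total variation norm is $\|\nu\|_{\rm TV}$. We use freely the one-dimensional embedding $H^1(I)\subset C(I)$.

The letter $C$ denotes a finite constant that may change from line to line. It may depend on the data and on the deterministic solution, but never on $N$, the initial channel configuration or the sample point.

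2.2. *The deterministic system.*

DEFINITION 2.1. A *solution of* (D) consists of continuous maps $v:[0,T]\to H_0^1(I)$ and $p_\xi:[0,T]\to\mathrm{Lip}(I,[0,1])$ with the given initial values, having time derivatives in $L^2(0,T;H^{-1})$ and $L^\infty(0,T;C(I))$ respectively, such that
$$\frac{d}{dt}v_t=\Delta v_t+\sum_{\xi}h_\xi(v_t)\,p_{\xi,t},\qquad \frac{d}{dt}p_{\xi,t}=\sum_\zeta\alpha_{\zeta,\xi}(v_t)\,p_{\zeta,t}.$$

2.3. *The stochastic system.* Channels sit at the points of $\Lambda_N=N^{-1}\mathbb Z\cap(-\ell,\ell)$. A configuration $\Xi_t\in E^{\Lambda_N}$ has the empirical distributions
$$\mathbf C_{\xi,t}=\frac1N\sum_{x\in\Lambda_N}\mathbf 1_{\{\Xi_t(x)=\xi\}}\,\delta_x,$$
each of mass at most $2\ell+1$.

DEFINITION 2.2. A *solution of* $(\mathrm S_N)$ is an adapted pair $(V,\Xi)$ on a filtered probability space satisfying the usual conditions, started from $(v_0,\Xi_0)$, with the following properties.

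- (Potential) The paths of $V$ are continuous in $H_0^1(I)$, have time derivative in $L^2(0,T;H^{-1})$, and satisfy
$$\frac{d}{dt}V_t=\Delta V_t+\sum_\xi h_\xi(V_t)\,\mathbf C_{\xi,t}.$$
- (Channels) The paths of $\Xi$ are càdlàg, and almost surely no two channels jump together. For $\xi\ne\zeta$, the number of jumps from $\xi$ to $\zeta$ at $x$ has compensator
$$\int_0^t\mathbf 1_{\{\Xi_s(x)=\xi\}}\,\alpha_{\xi,\zeta}(V_s(x))\,ds.$$

The second item is the usual precise form of the statement that the channels jump at the given rates, independently to first order. It is also the form in which the process is constructed and used in [1].

2.4. *The statement to be proved.* Fix a solution of (D). Given any solution of $(\mathrm S_N)$, put
$$U_t=V_t-v_t,\qquad \rho_{\xi,t}=\mathbf C_{\xi,t}-p_{\xi,t}\,\mu,$$
$$\mathcal E_N=\sup_{0\le t\le T}\Big(\|U_t\|_{H_0^1}+\sum_\xi\|\rho_{\xi,t}\|_{H^{-1}}\Big).$$

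THEOREM 2.3. *For every $N\ge1$ there is an initial configuration $\Xi_0$ such that every solution of $(\mathrm S_N)$ started from $(v_0,\Xi_0)$ satisfies*
$$\mathbb E\,\mathcal E_N^2\le C/N.$$
*In particular, given $\varepsilon>0$, for all sufficiently large $N$ we have*
$$\sup_{0\le t\le T}\|V_t-v_t\|_{H_0^1}<\varepsilon,\qquad \max_\xi\sup_{0\le t\le T}\|\mathbf C_{\xi,t}-p_{\xi,t}\|_{H^{-1}}<\varepsilon$$
*outside an event of probability less than $\varepsilon$.*

The second assertion is Theorem 2.3 of [1]. It follows from the first by Chebyshev's inequality.

## 3. Preliminary results.

3.1. *A norm for measures.* The Dirichlet eigenfunctions and eigenvalues of $-\Delta$ are
$$e_k(x)=\ell^{-1/2}\sin\frac{k\pi(x+\ell)}{2\ell},\qquad \lambda_k=\Big(\frac{k\pi}{2\ell}\Big)^2,\qquad k\ge1.$$
For a function or finite signed measure $\nu$ on $I$, let $\hat\nu_k=\langle e_k,\nu\rangle$ and define
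$$\|\nu\|_r^2=\sum_k\lambda_k^r\,\hat\nu_k^2\quad(r\in\mathbb R),\qquad P_t\nu=\sum_ke^{-\lambda_kt}\,\hat\nu_k\,e_k.$$
Thus $\|\cdot\|_0$ is the $L^2$ norm. On $H_0^1$ the norm $\|\phi\|_1=\|D\phi\|_0$ is equivalent to the usual one, and its dual norm $\|\cdot\|_{-1}$ is equivalent to that of $H^{-1}$. We keep $\|\cdot\|_\infty$ for the supremum norm, and abbreviate
$$\|\nu\|_*=\|\nu\|_{-4/5}.$$

LEMMA 3.1. *Let $\nu$ be a finite signed measure on $I$. Then:*

1. $\|\nu\|_{-1}\le C\|\nu\|_*$, $\ \|\nu\|_*\le C\|\nu\|_{\rm TV}$ *and* $\ \|\nu\|_*^2\le C\|\nu\|_{\rm TV}\|\nu\|_{-1}$;
2. $\|P_t\nu\|_1\le t^{-9/10}\|\nu\|_*$ *for* $t>0$;
3. $\|g\nu\|_*\le C\|g\|_{H^1}\|\nu\|_*$ *for* $g\in H^1(I)$.

PROOF. The first inequality of part 1 holds because $\lambda_k\ge\lambda_1>0$. The second follows from $|\hat\nu_k|\le\ell^{-1/2}\|\nu\|_{\rm TV}$ and $\sum_k\lambda_k^{-4/5}<\infty$. For the third, Cauchy–Schwarz gives
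$$\|\nu\|_*^2\le C\|\nu\|_{\rm TV}\sum_k\lambda_k^{-4/5}|\hat\nu_k|\le C\|\nu\|_{\rm TV}\Big(\sum_k\lambda_k^{-3/5}\Big)^{1/2}\|\nu\|_{-1},$$
and the last series converges.

Part 2 follows from $\lambda^{9/10}e^{-\lambda t}\le t^{-9/10}$.

Part 3 is an instance of quadratic interpolation (see [11]), which we prove directly. For $\tau\ge0$ and $\phi\in H_0^1$, put
$$q_\tau(\phi)=\|D\phi\|_0^2+\tau\|\phi\|_0^2=\sum_k(\lambda_k+\tau)\hat\phi_k^2.$$
We have $g\phi\in H_0^1$, $\|g\phi\|_0\le\|g\|_\infty\|\phi\|_0$ and
$$\|D(g\phi)\|_0\le\|g\|_\infty\|D\phi\|_0+\|Dg\|_0\|\phi\|_\infty\le C\|g\|_{H^1}\|D\phi\|_0.$$
Hence $q_\tau(g\phi)\le C\|g\|_{H^1}^2q_\tau(\phi)$, with $C$ independent of $\tau$. By duality,
$$\sum_k\frac{\langle e_k,g\nu\rangle^2}{\lambda_k+\tau}=\sup_{q_\tau(\phi)\le1}\langle g\phi,\nu\rangle^2\le C\|g\|_{H^1}^2\sum_k\frac{\hat\nu_k^2}{\lambda_k+\tau}.$$
Now integrate against $\tau^{-4/5}d\tau$ on $(0,\infty)$. By scaling, $\int_0^\infty\tau^{-4/5}(\lambda+\tau)^{-1}d\tau=\kappa\lambda^{-4/5}$ for a constant $0<\kappa<\infty$, and part 3 follows. $\square$

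3.2. *The initial configuration.* We round the initial proportions greedily, as is familiar from the chairman assignment problem [13].

LEMMA 3.2. *For every $N$ there is a configuration $\Xi_0$ with $\|\rho_{\xi,0}\|_*^2\le C/N$ for all $\xi$.*

PROOF. List the sites as $x_1<\dots<x_n$ and assign their states in order. Put
$$d_\xi(j)=\sum_{i\le j}\big(p_{\xi,0}(x_i)-\mathbf 1_{\{\Xi_0(x_i)=\xi\}}\big),$$
so that $\sum_\xi d_\xi(j)=0$. The numbers $d_\xi(j-1)+p_{\xi,0}(x_j)$ sum to $1$, so we can choose $\Xi_0(x_j)$ to be a state for which this number is positive. By induction $d_\xi(j)>-1$ for all $\xi$ and $j$. Since the $d_\xi(j)$ sum to zero, $|d_\xi(j)|\le|E|$.

The partial Riemann sums of the Lipschitz function $p_{\xi,0}$ have error at most $C/N$. Consequently $G(y)=\rho_{\xi,0}([-\ell,y])$ satisfies $\|G\|_\infty\le C/N$. For $\phi\in H_0^1$ we have $\langle\phi,\rho_{\xi,0}\rangle=-\int_I G\,D\phi\,d\mu$, and so $\|\rho_{\xi,0}\|_{-1}\le C/N$. As $\|\rho_{\xi,0}\|_{\rm TV}\le C$, the last inequality of Lemma 3.1(1) finishes the proof. $\square$

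## 4. The convergence theorem.

4.1. *Equations for the errors.* Subtracting the compensated jumps out of $\xi$ from the compensated jumps into $\xi$ shows that
$$m_{\xi,t}(x)=\mathbf 1_{\{\Xi_t(x)=\xi\}}-\mathbf 1_{\{\Xi_0(x)=\xi\}}-\int_0^t\alpha_{\Xi_s(x),\xi}(V_s(x))\,ds$$
is a martingale. The rates are bounded, so $|m_{\xi,t}(x)|\le C$. For a function $h:\mathbb R\to\mathbb R$, define
$$M_{\xi,t}=\frac1N\sum_{x\in\Lambda_N}m_{\xi,t}(x)\,\delta_x,\qquad R_{\xi,t}[h]=h(V_t)\,\mathbf C_{\xi,t}-h(v_t)\,p_{\xi,t}\,\mu.$$
Subtracting (D) from $(\mathrm S_N)$ gives
$$\rho_{\xi,t}=\rho_{\xi,0}+M_{\xi,t}+\sum_\zeta\int_0^tR_{\zeta,s}[\alpha_{\zeta,\xi}]\,ds,\tag{4.1}$$
$$U_t=\sum_\xi\int_0^tP_{t-s}R_{\xi,s}[h_\xi]\,ds.\tag{4.2}$$
Both identities may be read one Fourier coefficient at a time. In particular, (4.2) is obtained by solving the scalar equations
$$\frac d{dt}\langle e_k,U_t\rangle=-\lambda_k\langle e_k,U_t\rangle+\sum_\xi\langle e_k,R_{\xi,t}[h_\xi]\rangle,\qquad U_0=0.$$

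We shall bound $M$ in mean square, and bound $R$ pathwise by the total error
$$f(t)=\|U_t\|_1+\sum_\xi\|\rho_{\xi,t}\|_*.$$

4.2. *Bounding the noise.*

LEMMA 4.1. *For each $\xi$, $\ \mathbb E\sup_{t\le T}\|M_{\xi,t}\|_*^2\le C/N$.*

PROOF. For $x\ne y$, the bounded martingales $m_\xi(x)$ and $m_\xi(y)$ start at zero, have finite variation and have no common jumps. Their covariation therefore vanishes, and $\mathbb E[m_{\xi,T}(x)m_{\xi,T}(y)]=0$. By Doob's $L^2$ inequality,
$$\mathbb E\sup_{t\le T}\langle e_k,M_{\xi,t}\rangle^2\le\frac4{N^2}\sum_{x\in\Lambda_N}e_k(x)^2\,\mathbb E\,m_{\xi,T}(x)^2\le\frac CN,$$
uniformly in $k$. Multiply by $\lambda_k^{-4/5}$ and sum over $k$. $\square$

4.3. *Bounding the drift.*

LEMMA 4.2. *If $h$ is one of the functions $h_\zeta$ or $\alpha_{\zeta,\zeta'}$, then $\|R_{\xi,t}[h]\|_*\le Cf(t)$ for all $\xi$ and $t\le T$.*

PROOF. Since $v$ is continuous in $H_0^1$, both $\sup_t\|v_t\|_1$ and $K=\sup_t\|v_t\|_\infty$ are finite. We have
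$$|h(a)-h(b)|\le C|a-b|\qquad\text{for } a\in\mathbb R,\ |b|\le K.$$
For the affine functions $h_\zeta$ this is clear. For the rates it follows from the local Lipschitz property if $|a|\le K+1$, and from boundedness otherwise. In particular $\|h(v_t)\|_{H^1}\le C$. Now write
$$R_{\xi,t}[h]=h(v_t)\,\rho_{\xi,t}+\big(h(V_t)-h(v_t)\big)\,\mathbf C_{\xi,t}.\tag{4.3}$$
By Lemma 3.1(3), the first term has $*$-norm at most $C\|\rho_{\xi,t}\|_*$. The second has total variation at most $C\|U_t\|_\infty\le C\|U_t\|_1$, and Lemma 3.1(1) bounds its $*$-norm. $\square$

4.4. *Completion of the proof.*

PROOF OF THEOREM 2.3. Take $\Xi_0$ from Lemma 3.2, and set
$$Z=\sum_\xi\Big(\|\rho_{\xi,0}\|_*+\sup_{t\le T}\|M_{\xi,t}\|_*\Big).$$
By Lemmas 3.2 and 4.1, $\mathbb EZ^2\le C/N$.

Take the norm $\|\cdot\|_*$ in (4.1) and the norm $\|\cdot\|_1$ in (4.2), and add. Lemmas 3.1(2) and 4.2, together with $1\le T^{9/10}(t-s)^{-9/10}$, give almost surely
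$$f(t)\le Z+C\int_0^t(t-s)^{-9/10}f(s)\,ds,\qquad 0\le t\le T.\tag{4.4}$$

This is a weakly singular Gronwall inequality (compare [7]), and an exponential weight in the manner of Bielecki [2] solves it. For $\gamma>0$,
$$\int_0^t(t-s)^{-9/10}e^{\gamma s}\,ds\le\Gamma(1/10)\,\gamma^{-1/10}e^{\gamma t}.\tag{4.5}$$
The quantity $S=\sup_{t\le T}e^{-\gamma t}f(t)$ is finite on each path, because $U$ is continuous in $H_0^1$ and $\|\rho_{\xi,t}\|_{\rm TV}\le C$. By (4.4) and (4.5),
$$S\le Z+C\gamma^{-1/10}S,$$
with $C$ independent of $\gamma$. Fix $\gamma$ so that $C\gamma^{-1/10}\le1/2$. This choice depends neither on $N$ nor on the path, and it gives $\sup_tf(t)\le2e^{\gamma T}Z$. Lemma 3.1(1) now yields $\mathcal E_N\le CZ$, and hence $\mathbb E\,\mathcal E_N^2\le C/N$. $\square$

## 5. Closing remarks.

The following observations are not used in the proof above.

5.1. *Other initial configurations, and sharpness.* For an arbitrary $\Xi_0$, the same proof and Lemma 3.1(1) give
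$$\mathbb E\,\mathcal E_N^2\le C\Big(\frac1N+\sum_\xi\|\rho_{\xi,0}\|_{H^{-1}}\Big).$$
Thus convergence holds on $[0,T]$ whenever it holds at time $0$.

The rate cannot be improved if, as in [1], $|E|\ge2$ and the jump rates are bounded below by some $a>0$. Indeed, $\sum_\xi\mathbb E\,m_{\xi,T}(x)^2$ is twice the expected number of jumps at $x$, which is at least $aT$. Since $N^{-1}\sum_xe_1(x)^2\to1$, orthogonality gives
$$\sum_\xi\mathbb E\langle e_1,M_{\xi,T}\rangle^2\ge aT/N$$
for large $N$. On the other hand, $e_1h(v_t)$ is bounded in $H_0^1$ for each $h$ in Lemma 4.2, so (4.1) and (4.3) give $|\langle e_1,M_{\xi,T}\rangle|\le C\mathcal E_N$. Hence $\mathbb E\,\mathcal E_N^2\ge1/(CN)$ for large $N$, whatever the choice of $\Xi_0$.

5.2. *Existence of solutions.* Theorem 2.3 applies to any solutions of the two systems. For completeness we show that the same estimates also construct them.

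Let $X=C([0,T];H_0^1)$, with the norm $\|u\|_{X,\gamma}=\sup_te^{-\gamma t}\|u_t\|_1$. Given measurable families $\nu_{\xi,s}$ of positive measures of mass at most $2\ell+1$, consider the equation
$$u_t=P_tv_0+\sum_\xi\int_0^tP_{t-s}\big(h_\xi(u_s)\,\nu_{\xi,s}\big)\,ds.\tag{5.1}$$
For $u\in X$, the $k$th coefficient of each integral is continuous in $t$ and uniformly $O(1/\lambda_k)$, so the right side lies in $X$. By Lemma 3.1(1)–(2) and (4.5), the right side is a $\frac12$-contraction for a large $\gamma$ independent of $\nu$. So (5.1) has a unique solution $u[\nu]$, and $\sup_t\|u[\nu]_t\|_1\le B$ with $B$ independent of $\nu$. It solves the corresponding PDE with time derivative bounded in $H^{-1}$, and $u[\nu]_t$ depends only on $\nu$ before time $t$.

For $(\mathrm S_N)$, take independent Poisson point processes of unit intensity on $[0,T]\times[0,\sup\alpha_{\xi,\zeta}]$, one for each triple $(x,\xi,\zeta)$ with $\xi\ne\zeta$. Almost surely they have finitely many points in all, at distinct times. Between these times keep $\Xi$ constant and extend $V=u[\mathbf C]$. At a point $(t,z)$ of the process $(x,\xi,\zeta)$, move channel $x$ to $\zeta$ if it is in state $\xi$ and $z\le\alpha_{\xi,\zeta}(V_t(x))$. This standard thinning construction has the compensators required in Definition 2.2.

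For (D), let $X_B=\{y\in X:\sup_t\|y_t\|_1\le B\}$. For $y\in X_B$, let $p[y]$ solve the linear equations for the proportions with $y$ in place of $v$. These are Kolmogorov forward equations, so $p[y]$ is a probability vector at each point. Gronwall's lemma gives
$$\|p_{\xi,t}[y]-p_{\xi,t}[y']\|_\infty\le C\int_0^t\|y_s-y'_s\|_1\,ds.$$
The map $\Phi(y)=u[p[y]\mu]$ sends $X_B$ into itself. By (5.1), Lemma 3.1 and (4.5),
$$\|\Phi y-\Phi y'\|_{X,\gamma}\le C\gamma^{-1/10}\big(\|\Phi y-\Phi y'\|_{X,\gamma}+\|y-y'\|_{X,\gamma}\big).$$
It is therefore a contraction for large $\gamma$. Let $v$ be its fixed point and $p=p[v]$.

It remains to check the spatial regularity of $p$. Cauchy–Schwarz in the Fourier series gives $\|DP_t\phi\|_\infty\le Ct^{-1/4}\|\phi\|_1$ and $\|DP_t\phi\|_\infty\le Ct^{-3/4}\|\phi\|_0$. The source in the equation for $v$ is a bounded function, so $\mathrm{Lip}(v_t)\le Ct^{-1/4}$. Comparing the equations for $p$ at two points and applying Gronwall's lemma gives $\mathrm{Lip}(p_{\xi,t})\le C$. Then $\mathrm{Lip}(\frac d{dt}p_{\xi,t})\le Ct^{-1/4}$, which is integrable, so $p_\xi$ is continuous in the Lipschitz norm. Thus $(v,p)$ solves (D).
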